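# The Smyth–Hoare power of a dcpo is its double exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Li proved that the canonical map $\mathcal{HQ}L\to\mathcal{QH}L$ of a well-filtered dcpo is an isomorphism exactly when two conditions hold, one of which is a new property (KC). They asked whether $\mathcal{QH}$ is then double exponentiation by the Sierpiński space. We prove that it is so for every poset, with no condition at all. The key result is that the bi-Scott topology on a lattice of Scott open sets is always compact. We deduce that (KC) is exactly consonance, and we extend the commutation theorem to all posets. For sober dcpos we extend it to arbitrary isomorphisms. Finally, we show that the two conditions are independent, even among sober complete lattices.

## 1. Introduction

### Notation

Posets carry the Scott topology unless another topology is named. For a poset $P$:

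- $\mathcal OP$ and $\mathcal HP$ are the lattices of open and of closed sets, ordered by inclusion.
- $\mathcal QP$ is the poset of compact saturated sets, including $\emptyset$, ordered by reverse inclusion.

For $U\in\mathcal OP$ and $K\in\mathcal QP$ put
$$\Diamond U=\{A\in\mathcal HP:A\cap U\ne\emptyset\},\qquad \Box U=\{K'\in\mathcal QP:K'\subseteq U\},\qquad \Phi(K)=\{V\in\mathcal OP:K\subseteq V\}.$$
The sets $\Diamond U$ generate the *lower Vietoris topology*. The sets $\Box U$ form a base of the *upper Vietoris topology*.

We call $P$ *conformal* if the Scott and upper Vietoris topologies on $\mathcal QP$ coincide. A poset, or any topological space, is *consonant* if the sets $\Phi(K)$ form a base of the Scott topology on its lattice of open sets [5].

For $\mathcal S\subseteq\mathcal HP$, let $\mathcal S^*$ be the family of open sets that meet every member of $\mathcal S$. For $\mathcal S\subseteq\mathcal OP$, let $\mathcal S^*$ be the family of closed sets that meet every member of $\mathcal S$. The canonical maps between $\mathcal{HQ}P$ and $\mathcal{QH}P$ are given by
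$$\phi(\mathcal A)=\{A\in\mathcal HP:\forall K\in\mathcal A,\ A\cap K\neq\emptyset\},\qquad 
\psi(\mathcal K)=\{K\in\mathcal QP:\forall A\in\mathcal K,\ A\cap K\ne\emptyset\}.$$
The poset $P$ has *property (KC)* if, for every $\mathcal K\in\mathcal{QH}P$, each $U\in\mathcal K^*$ contains a member of $\psi(\mathcal K)$.

### Previous results

Heckmann [9] studied commutation for an upper power construction based on strongly compact sets. For compact sets the best known criterion is the following.

**Theorem (Hou–Li [10, Theorem 4.9]).** *For a well-filtered dcpo $L$, the maps $\phi$ and $\psi$ are mutually inverse isomorphisms if and only if $L$ is conformal and has (KC).*

Hou and Li also prove that consonance implies (KC), and they prove the converse for core-compact posets. They make $\mathcal{QH}$ a monad on well-filtered dcpos and identify it with the double exponentiation monad $\mathcal{OO}$ in the core-compact case. Their closing question is whether this identification extends to all well-filtered dcpos satisfying their two conditions.

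For locales, the corresponding identification is due to Vickers and Townsend [13]. For spaces, de Brecht and Kawai [4, Theorems 6.10 and 6.13] proved two relevant results:

- The Vietoris powerspaces commute exactly on consonant spaces.
- *Lower Vietoris* compact saturated families of closed sets correspond to Scott open families of open sets.

The second result gives $\mathcal{QH}P\cong\mathcal{OO}P$ whenever the Scott and lower Vietoris topologies on $\mathcal HP$ agree. Chen, Kou and Lyu [2] give sufficient conditions for this agreement, but it fails in general (see Remark 3.3).

Sufficient conditions for conformality appear in [4, 7, 15]. Shen, Xi, Xu and Zhao [12] recently constructed a conformal dcpo whose Smyth power is not conformal. So it is already known that $\phi$ can fail to be an isomorphism.

### New results

**Theorem A.** *For every poset $P$, the map $\mathcal K\mapsto\mathcal K^*$ gives order isomorphisms*
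$$\mathcal{QH}P\cong\mathcal{OO}P\qquad\text{and}\qquad\mathcal{QO}P\cong\mathcal{OH}P.$$
*On the category of all well-filtered dcpos, the first is an isomorphism of monads.*

This answers the question of Hou and Li, and shows that neither of their conditions is needed for it.

**Theorem B.** *Let $P$ be any poset.*

1. *$P$ has (KC) if and only if $P$ is consonant.*
2. *The map $\phi:\mathcal{HQ}P\to\mathcal{QH}P$ is well defined. It is an order isomorphism if and only if $P$ is consonant and conformal, and its inverse is then $\psi$.*
3. *If $P$ is a well-filtered dcpo, then $\phi$ is surjective if and only if $P$ is consonant, and injective if and only if $P$ is conformal.*

**Theorem C.** *Let $L$ be a well-filtered dcpo, and suppose there is some order isomorphism $\mathcal{HQ}L\cong\mathcal{QH}L$. Then $L$ is conformal. If $L$ is sober or countable, then $\phi$ is itself an isomorphism.*

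We do not decide whether "sober or countable" can be omitted from the last assertion.

**Theorem D.** *There is a countable sober complete lattice $R$ that is consonant but not conformal. The complete lattice $\mathcal OR$ is sober, countably based and conformal, but not consonant. For $L=R$ and for $L=\mathcal OR$, the posets $\mathcal{HQ}L$ and $\mathcal{QH}L$ are not isomorphic.*

### Quoted facts

Besides elementary properties of the Scott topology [6], we use the following.

**(F1)** Complete lattices are well-filtered [14]. For a well-filtered dcpo $L$, directed suprema in $\mathcal QL$ exist and are intersections, so each $\Box U$ is Scott open [6]. If $f$ is a continuous map between well-filtered dcpos, then $\mathcal Qf:K\mapsto{\uparrow}f(K)$ is Scott continuous [9, 10].

**(F2)** In a sober space, each Scott open filter of open sets is $\Phi(K)$ for a compact saturated set $K$ (the Hofmann–Mislove theorem [6]).

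**(F3)** For a countably based sober space, the Scott and upper Vietoris topologies on the compact saturated sets agree [4, Proposition 4.1].

**(F4)** The space of rational numbers is not consonant [1, 3].

## 2. A compactness theorem

Complementation identifies $\mathcal HP$ with the order dual of $\mathcal OP$. The *bi-Scott topology* on $\mathcal OP$ is generated by the Scott open sets together with the sets
$$\{U\in\mathcal OP:P\setminus U\in\mathcal W\},\qquad\mathcal W\in\mathcal{OH}P.$$

**Theorem 2.1.** *For every poset $P$, the bi-Scott topology on $\mathcal OP$ is compact.*

*Proof.* Let $\mathfrak u$ be an ultrafilter on the set $\mathcal OP$. We show that a maximal Scott limit of $\mathfrak u$ is a bi-Scott limit.

**Step 1: a maximal limit.** Put
$$\mathbf D=\{\mathcal U\in\mathcal{OO}P:\mathcal U\notin\mathfrak u\},\qquad\mathcal U_\infty=\bigcup\mathbf D .$$
Since $\mathfrak u$ is an ultrafilter, $\mathbf D$ is closed under finite unions, and so it is directed.

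The complement of $\mathcal U_\infty$ is the set of Scott limits of $\mathfrak u$. It is Scott closed and contains the least element of $\mathcal OP$. By Zorn's lemma it has a maximal element $V$. Put $B=P\setminus V$. By maximality, for every $O\in\mathcal OP$,
$$O\cap B\neq\emptyset\ \Longrightarrow\ V\cup O\in\mathcal U_\infty. \tag{1}$$

Fix a Scott open $\mathcal W\subseteq\mathcal HP$ with $B\in\mathcal W$. It remains to prove that
$$\{U\in\mathcal OP:P\setminus U\in\mathcal W\}\in\mathfrak u. \tag{2}$$

**Step 2: an iteration.** For $\mathcal V\in\mathcal{OH}P$ and $A\in\mathcal HP$ put
$$\mathcal V[A]=\{x\in P:A\cup{\downarrow}x\in\mathcal V\}.$$
The map $(A,x)\mapsto A\cup{\downarrow}x$ into $\mathcal HP$ preserves existing directed suprema in each variable. Hence $\mathcal V[A]$ is open, and $A\mapsto\mathcal V[A]$ is a Scott continuous map $\mathcal HP\to\mathcal OP$.

For $\mathcal U\in\mathcal{OO}P$ and $U\in\mathcal OP$ define
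$$\mathcal W_0(\mathcal U,U)=\mathcal W,\qquad
\mathcal W_{n+1}(\mathcal U,U)=\{A\in\mathcal HP:\ U\cup\mathcal W_n(\mathcal U,U)[A]\in\mathcal U\}.$$
By induction these sets are Scott open in $\mathcal HP$, because $\mathcal W_{n+1}(\mathcal U,U)$ is the preimage of $\mathcal U$ under a Scott continuous map. We claim that for every $n$:

- **(a)** The map $(\mathcal U,U)\mapsto\mathcal W_n(\mathcal U,U)$ is monotone and preserves directed unions.
- **(b)** If $x_1,\dots,x_n\in B$ and $A\cup{\downarrow}\{x_1,\dots,x_n\}\in\mathcal W$, then $A\in\mathcal W_n(\mathcal U_\infty,V)$.
- **(c)** If $U\notin\mathcal U$ and $A\in\mathcal W_n(\mathcal U,U)$, then $A\cup(P\setminus U)\in\mathcal W$.

All three hold for $n=0$, the last because $\mathcal W$ is an upper set. Assume them for $n$.

For (a), monotonicity is clear. Let $(\mathcal U_i,U_i)_i$ be a directed family with componentwise union $(\mathcal U,U)$, and let $A\in\mathcal W_{n+1}(\mathcal U,U)$. By induction the open sets
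$$O_i=U_i\cup\mathcal W_n(\mathcal U_i,U_i)[A]$$
form a directed family whose union lies in $\mathcal U$. So $O_i\in\mathcal U_j$ for some $i,j$. For $k$ above $i$ and $j$ we get $O_k\in\mathcal U_k$, that is, $A\in\mathcal W_{n+1}(\mathcal U_k,U_k)$.

For (b), let $x_1,\dots,x_{n+1}\in B$ with $A\cup{\downarrow}\{x_1,\dots,x_{n+1}\}\in\mathcal W$. By induction $A\cup{\downarrow}x_{n+1}\in\mathcal W_n(\mathcal U_\infty,V)$. So the open set $\mathcal W_n(\mathcal U_\infty,V)[A]$ meets $B$. Now (1) gives $A\in\mathcal W_{n+1}(\mathcal U_\infty,V)$.

For (c), suppose that $U\notin\mathcal U$ and $U\cup\mathcal W_n(\mathcal U,U)[A]\in\mathcal U$. Then there is $x\notin U$ with $A\cup{\downarrow}x\in\mathcal W_n(\mathcal U,U)$. By induction $A\cup{\downarrow}x\cup(P\setminus U)\in\mathcal W$. Since ${\downarrow}x\subseteq P\setminus U$, this proves (c).

**Step 3: conclusion.** The set $B$ is the directed supremum of the sets ${\downarrow}F$ with $F\subseteq B$ finite. One of these lies in $\mathcal W$. So (b) gives $\emptyset\in\mathcal W_n(\mathcal U_\infty,V)$ for some $n$.

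By (a) there is $\mathcal U\in\mathbf D$ with $\emptyset\in\mathcal W_n(\mathcal U,V)$. By (a) again,
$$\mathcal N=\{U\in\mathcal OP:\emptyset\in\mathcal W_n(\mathcal U,U)\}$$
is a Scott open neighbourhood of $V$. Hence $\mathcal N\in\mathfrak u$. Since $\mathcal U\notin\mathfrak u$, we have $\mathcal N\setminus\mathcal U\in\mathfrak u$. By (c), every $U\in\mathcal N\setminus\mathcal U$ satisfies $P\setminus U\in\mathcal W$. This proves (2). ∎

## 3. Proof of Theorem A

### The order isomorphisms

Let $\mathcal S$ be an upper set in one of the lattices $\mathcal HP$, $\mathcal OP$, and let $E$ belong to the other. Then
$$E\in\mathcal S^*\iff P\setminus E\notin\mathcal S. \tag{3}$$
So $\mathcal S^{**}=\mathcal S$, and $*$ is an inclusion-reversing bijection between the upper sets of the two lattices. Both isomorphisms therefore follow from the next lemma.

**Lemma 3.1.** *An upper set $\mathcal S$ of $\mathcal HP$ or of $\mathcal OP$ is Scott compact if and only if $\mathcal S^*$ is Scott open.*

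*Proof.* Suppose that $\mathcal S$ is compact. Each set $\{E\}^*$ is Scott open, being the complement of a principal ideal. Since the relation "$E$ meets $F$" is symmetric, it follows that $\{\bigvee_iE_i\}^*=\bigcup_i\{E_i\}^*$ for every directed family $(E_i)$. If $\bigvee_iE_i\in\mathcal S^*$, then the sets $\{E_i\}^*$ form a directed open cover of $\mathcal S$. One of them contains $\mathcal S$, so some $E_i$ lies in $\mathcal S^*$.

Conversely, suppose that $\mathcal S^*$ is Scott open. Transport the bi-Scott topology to $\mathcal HP$ by complementation. On either lattice this topology is finer than the Scott topology, and it is compact by Theorem 2.1. By (3), $\mathcal S$ is bi-Scott closed. Hence it is bi-Scott compact, and so Scott compact. ∎

### The monads

Let $L$ be a well-filtered dcpo. The monad $\mathcal H$ has $\mathcal Hf(A)=\operatorname{cl}f(A)$, unit $\eta(x)={\downarrow}x$ and multiplication $\mu=\bigcup$. The monad $\mathcal Q$ has unit $\theta(x)={\uparrow}x$ and multiplication $\iota=\bigcup$. The composite monad of [10, Section 5] has unit and multiplication
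$$\gamma=\theta_{\mathcal H}\circ\eta,\qquad\rho=\iota_{\mathcal H}\circ\mathcal{QQ}\mu\circ\mathcal Q\phi_{\mathcal H}.$$
The double exponentiation monad $\mathcal D=\mathcal{OO}$ is given by
$$\mathcal Df(\mathcal U)=\{V:f^{-1}V\in\mathcal U\},\qquad e_L(x)=\{U:x\in U\},\qquad m_L(\Theta)=\{U:e_{\mathcal OL}(U)\in\Theta\}.$$

Write $\delta_L(\mathcal K)=\mathcal K^*$. Then $U\in\delta_L(\mathcal K)$ if and only if $\mathcal K\in\Box\Diamond U$. Equivalently, $\delta_L^{-1}(e_{\mathcal OL}(U))=\Box\Diamond U$. The definitions give directly
$$(\mathcal Hf)^{-1}\Diamond U=\Diamond f^{-1}U,\qquad \eta^{-1}\Diamond U=U,\qquad\mu^{-1}\Diamond U=\Diamond\Diamond U,$$
$$(\mathcal Qf)^{-1}\Box U=\Box f^{-1}U,\qquad\theta^{-1}\Box U=U,\qquad\iota^{-1}\Box U=\Box\Box U.$$
Also $\phi^{-1}\Box\Diamond U=\Diamond\Box U$, because $\mathcal A$ lies in either set exactly when $P\setminus U\notin\phi(\mathcal A)$, where $P$ is the underlying dcpo.

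Thus $(\mathcal{QH}f)^{-1}\Box\Diamond U=\Box\Diamond f^{-1}U$ and $\gamma^{-1}\Box\Diamond U=U$. These identities say that $\delta$ is natural and that $\delta\circ\gamma=e$. Moreover
$$\rho^{-1}\Box\Diamond U=(\mathcal Q\phi_{\mathcal H})^{-1}\Box\Box\Diamond\Diamond U=\Box\Diamond\Box\Diamond U.$$
Hence, for $\Xi\in\mathcal{QHQH}L$,
$$U\in\delta_L\rho(\Xi)\iff\Box\Diamond U\in\Xi^*\iff e_{\mathcal OL}(U)\in\mathcal D\delta_L(\Xi^*)\iff U\in m_L(\mathcal D\delta_L(\Xi^*)).$$
So $\delta\circ\rho=m\circ\mathcal D\delta\circ\delta_{\mathcal{QH}}$. Order isomorphisms are Scott homeomorphisms, so $\delta$ is an isomorphism of monads. This proves Theorem A. ∎

### Consequences

**Corollary 3.2.** *Let $P$ be any poset.*

1. *The Scott and lower Vietoris topologies on $\mathcal HP$ have the same compact subsets.*
2. *$\mathcal HP$ is conformal if and only if $\mathcal OP$ is consonant. Likewise, $\mathcal OP$ is conformal if and only if $\mathcal HP$ is consonant.*

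*Proof.* (1) The Scott topology is the finer one. If $\mathcal S$ is lower Vietoris compact, so is ${\uparrow}\mathcal S$. The first half of the proof of Lemma 3.1 uses only covers by sets $\Diamond U$, so $({\uparrow}\mathcal S)^*$ is Scott open. Hence ${\uparrow}\mathcal S$ is Scott compact, and so is $\mathcal S$.

(2) For $\mathcal K\in\mathcal{QH}P$ and $\mathcal W\in\mathcal{OH}P$, we have $\mathcal K\subseteq\mathcal W$ if and only if $\mathcal W^*\subseteq\mathcal K^*$. So the Scott homeomorphism $\mathcal{QH}P\to\mathcal{OO}P$ maps $\Box\mathcal W$ onto $\Phi(\mathcal W^*)$. By Theorem A, $\mathcal W^*$ ranges over all of $\mathcal{QO}P$. Thus the sets $\Box\mathcal W$ form a base of the Scott topology exactly when $\mathcal OP$ is consonant. The second assertion follows by interchanging $\mathcal H$ and $\mathcal O$ in the inner position. ∎

**Remark 3.3.** The two topologies in (1) can differ. Isbell's non-sober complete lattice $P$ [11] is a retract of $\mathcal HP$, so the Scott topology of $\mathcal HP$ is not sober. The lower Vietoris topology is always sober [4, Section 3].

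Statement (1) also fails for general spaces. The nonempty closed subsets of the Euclidean interval $[0,1]$ form a lower Vietoris compact family. This family is not Scott compact, since $\{\emptyset\}\cup\{\{x\}:x\in S\}$ is Scott closed for every $S\subseteq[0,1]$.

## 4. Proof of Theorem B

With Theorem A available, we can follow the pattern of [4, 10].

Let $\mathcal A\in\mathcal{HQ}P$. The family $\phi(\mathcal A)$ is an upper set, and (3) gives
$$\phi(\mathcal A)^*=\bigcup_{K\in\mathcal A}\Phi(K). \tag{4}$$
This set is Scott open. By Lemma 3.1, $\phi(\mathcal A)\in\mathcal{QH}P$, so $\phi$ is well defined.

For $\mathcal K\in\mathcal{QH}P$, the set $\psi(\mathcal K)$ is the complement of $\bigcup_{A\in\mathcal K}\Box(P\setminus A)$. So it is upper Vietoris closed. Moreover,
$$K\in\psi(\mathcal K)\iff\Phi(K)\subseteq\mathcal K^*. \tag{5}$$
The forward implication is clear. Conversely, if $K$ misses some $A\in\mathcal K$, then $P\setminus A\in\Phi(K)\setminus\mathcal K^*$.

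By (4) and (5), $K\in\psi\phi(\mathcal A)$ if and only if each $\Box U$ containing $K$ meets $\mathcal A$. Therefore
$$\psi\phi(\mathcal A)\text{ is the upper Vietoris closure of }\mathcal A. \tag{6}$$

By (5), property (KC) says that every $\mathcal K^*$ is a union of sets $\Phi(K)$. By Theorem A, the sets $\mathcal K^*$ are all the Scott open subsets of $\mathcal OP$. This proves part 1.

Parts 2 and 3 rest on three observations.

**(i) The map $\phi$ is injective if and only if every Scott closed subset of $\mathcal QP$ is upper Vietoris closed.**

Sufficiency follows from (6). Conversely, let $\phi$ be injective and let $K\in\psi\phi(\mathcal A)$. The set $\mathcal A'=\mathcal A\cup\{K'\in\mathcal QP:K'\supseteq K\}$ is Scott closed, and $\phi(\mathcal A')=\phi(\mathcal A)$. So $K\in\mathcal A$.

**(ii) If $\phi$ is surjective, then $P$ is consonant. The converse holds if every $\Box U$ is Scott open.**

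The first assertion follows from (4) and Theorem A. Under the hypotheses of the second, $\psi(\mathcal K)$ is Scott closed. Consonance, (4) and (5) then give $\phi(\psi(\mathcal K))^*=\mathcal K^*$, so $\phi\psi(\mathcal K)=\mathcal K$.

**(iii) If $\phi$ is bijective, then every $\Box U$ is Scott open.**

Let $\mathcal K$ be the principal upper set of $P\setminus U$ in $\mathcal HP$, and write $\mathcal K=\phi(\mathcal A)$. By (i) and (6), $\mathcal A=\psi(\mathcal K)=\mathcal QP\setminus\Box U$. So this set is Scott closed.

By (i)–(iii), $\phi$ is bijective exactly when $P$ is consonant and conformal. Its inverse is then $\psi$ by (6), and both maps are monotone. This proves part 2. Part 3 follows from (i), (ii) and (F1). ∎

## 5. Proof of Theorem C

We first show that consonance is automatic for countable posets. The same diagonal argument is used by He, Dong and Wang [8, Theorem 3.3] for countable core-compact dcpos.

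**Lemma 5.1.** *If $P$ is a countable poset, then the sets $\Phi({\uparrow}F)$, with $F\subseteq P$ finite, form a base of the Scott topology of $\mathcal OP$. In particular, $P$ is consonant.*

*Proof.* Let $U\in\mathcal U\in\mathcal{OO}P$. Write $U$ as an increasing union of finite sets $F_n$. Suppose that for each $n$ there is an open $V_n\supseteq F_n$ with $V_n\notin\mathcal U$. Put
$$G_k=U\cap\bigcap_{n\ge k}V_n.$$

The upper set $G_k$ is open. Indeed, let $D$ be directed with $\sup D\in G_k$. Choose $d\in D\cap U$, and $m>k$ with $d\in F_m$. Then $d\in V_n$ for all $n\ge m$. Some $d'\in D$ above $d$ lies in the open set $\bigcap_{k\le n<m}V_n$, and then $d'\in G_k$.

The sets $G_k$ increase, and $F_k\subseteq G_k\subseteq U$. So their union is $U$, and some $G_k$ lies in $\mathcal U$. Then $V_k\in\mathcal U$, a contradiction. ∎

*Proof of Theorem C.* By Theorem A there is an order isomorphism $h:\mathcal{HQ}L\to\mathcal OM$, where $M=\mathcal OL$. Write
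$$\langle K\rangle=\{K'\in\mathcal QL:K'\supseteq K\}$$
for the principal ideal of $K$ in $\mathcal QL$.

**Conformality.** The map $g:L\to\mathcal OM$ defined by $g(x)=h\langle{\uparrow}x\rangle$ is Scott continuous. Hence
$$U_d=\{x\in L:d\in g(x)\}$$
is open for each $d\in M$. Since every $g(x)$ is open, the map $d\mapsto U_d$ is Scott continuous.

Consequently, for $K\in\mathcal QL$, the set $\bigcap_{x\in K}g(x)=\{d:U_d\in\Phi(K)\}$ is open. It is therefore the infimum of $g(K)$ in $\mathcal OM$. Now $\langle K\rangle=\bigcap_{x\in K}\langle{\uparrow}x\rangle$, and $h$ preserves infima. Thus
$$h\langle K\rangle=\{d\in M:K\subseteq U_d\}. \tag{7}$$

Let $\mathcal A\in\mathcal{HQ}L$ and $K\notin\mathcal A$. Choose $d\in h\langle K\rangle\setminus h(\mathcal A)$. By (7), $K\in\Box U_d$. For $K'\in\mathcal A$ we have $h\langle K'\rangle\subseteq h(\mathcal A)$, so $K'\notin\Box U_d$. Hence $\mathcal A$ is upper Vietoris closed. Together with (F1), this shows that $L$ is conformal.

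**Consonance.** If $L$ is countable, apply Lemma 5.1. Now suppose that $L$ is sober.

Every element of $\mathcal{HQ}L$ is a supremum of elements $\langle K\rangle$, and these are nonzero and join-prime. So every Scott open subset of $\mathcal OL$ is a union of nonempty join-prime members $\mathcal F$ of $\mathcal{OO}L$.

Each such $\mathcal F$ is a filter. Otherwise there are $U,V\in\mathcal F$ with $U\cap V\notin\mathcal F$. Then $\mathcal F$ is contained in the union of the Scott open sets $\{W:W\not\subseteq U\}$ and $\{W:W\not\subseteq V\}$, but in neither of them. This contradicts primality. By (F2), $\mathcal F=\Phi(K)$ for some $K\in\mathcal QL$. Hence $L$ is consonant.

In both cases, Theorem B shows that $\phi$ is an isomorphism. ∎

## 6. Proof of Theorem D

Let $X\subseteq2^\omega$ be the set of eventually zero binary sequences, with the subspace topology from Cantor space. It is countable, metrizable and has no isolated points. By Sierpiński's theorem it is homeomorphic to the rationals. By (F4), it is not consonant.

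Let
$$R=2^{<\omega}\cup X\cup\{\top\}.$$
Finite and infinite words are ordered by the prefix relation, and $\top$ is a new greatest element.

The empty word is least. A set containing two incomparable words has supremum $\top$. The supremum of a chain of words is its union if that word lies in $R$, and is $\top$ otherwise. So $R$ is a countable complete lattice. It is consonant by Lemma 5.1.

### $R$ is sober

Let $C$ be an irreducible closed set. If $\top\in C$, then $C={\downarrow}\top$. So suppose that $\top\notin C$.

Every directed subset of $C$ is then a chain of words whose supremum is its union. Hence $C\setminus{\uparrow}v$ is closed for every finite word $v$.

If $C$ contained two incomparable words, they would extend $w0$ and $w1$ for some finite word $w$. Then $C$ would be the union of its proper closed subsets $C\setminus{\uparrow}w0$ and $C\setminus{\uparrow}w1$. So $C$ is a chain, and $C={\downarrow}\sup C$.

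### $R$ is not conformal

Define $q:2^\omega\to R$ by $q(z)=z$ for $z\in X$ and $q(z)=\top$ otherwise. Thus $q(z)$ is the supremum of the finite prefixes of $z$.

The map $q$ is continuous from Cantor space to $R$. Indeed, if $q(z)$ lies in an open set $U$, then some finite prefix of $z$ lies in $U$, and $q$ maps the cylinder of that prefix into $U$.

We need three facts.

**(α) If $G$ is open in $X$, then $K_G=(X\setminus G)\cup\{\top\}$ belongs to $\mathcal QR$.**

It is an upper set. It is compact because it equals $q(Z)\cup\{\top\}$, where $Z$ is the closure of $X\setminus G$ in $2^\omega$.

**(β) If $U\in\mathcal OR$ contains $\top$, then $X\setminus U$ is compact in $X$.**

This set equals $2^\omega\setminus q^{-1}U$, which is closed in Cantor space.

**(γ) If $K\in\mathcal QR$, then $X\setminus K$ is open in $X$.**

Let $z\in X\setminus K$. Then $R\setminus{\downarrow}z\in\Phi(K)$. Lemma 5.1 gives a finite $F\subseteq R\setminus{\downarrow}z$ with $\Phi({\uparrow}F)\subseteq\Phi(K)$, that is, $K\subseteq{\uparrow}F$. The set $X\cap{\uparrow}F$ is a finite union of cylinders of $X$ and singletons. So it is closed in $X$, contains $X\cap K$, and omits $z$.

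Now suppose that $R$ is conformal. Let $\mathcal G$ be a Scott open family of open subsets of $X$, and let $G\in\mathcal G$. By (γ) and (F1), the set
$$\mathcal V=\{K\in\mathcal QR:X\setminus K\in\mathcal G\}$$
is Scott open in $\mathcal QR$. By (α) it contains $K_G$. Conformality gives $U\in\mathcal OR$ with $K_G\in\Box U\subseteq\mathcal V$.

By (β), $N=X\setminus U$ is a compact subset of $G$. If $G'\supseteq N$ is open in $X$, then $K_{G'}\subseteq U$, so $G'\in\mathcal G$. Thus $G\in\Phi(N)\subseteq\mathcal G$. This shows that $X$ is consonant, a contradiction.

### $\mathcal OR$ is countably based, sober and conformal

Lemma 5.1 gives a countable base.

Let $\mathcal C\subseteq\mathcal OR$ be irreducible and closed, and put $U=\bigcup\mathcal C$. The set $\mathcal C$ meets $\Phi({\uparrow}x)$ for every $x\in U$. By irreducibility it meets $\Phi({\uparrow}F)$ for every finite $F\subseteq U$. These sets form a neighbourhood base at $U$. So $U\in\mathcal C$ and $\mathcal C={\downarrow}U$.

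Thus $\mathcal OR$ is sober, and it is conformal by (F3).

### $\mathcal OR$ is not consonant

Suppose it is consonant. Then $\mathcal HR$ is conformal, by Corollary 3.2(2).

The maps $\eta:R\to\mathcal HR$ and $r=\sup:\mathcal HR\to R$ are Scott continuous, and $r\circ\eta=\mathrm{id}$. Let $\mathcal V\subseteq\mathcal QR$ be Scott open. By (F1), $(\mathcal Qr)^{-1}\mathcal V$ is Scott open in $\mathcal{QH}R$, so it is upper Vietoris open.

The map $\mathcal Q\eta$ is continuous for the upper Vietoris topologies. Hence
$$\mathcal V=(\mathcal Q\eta)^{-1}(\mathcal Qr)^{-1}\mathcal V$$
is upper Vietoris open. With (F1), this makes $R$ conformal, a contradiction.

Finally, $R$ and $\mathcal OR$ are both sober, and each fails one condition of Theorem B(2). By Theorem C, neither admits any order isomorphism $\mathcal{HQ}L\cong\mathcal{QH}L$. ∎
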